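\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\def\ef{\mathbb{F}}
\def\cS{\mathcal{S}}
\def\s{\sigma}
\def\ov{\overline}
\def\sm{\setminus}
\DeclareMathOperator{\tr}{tr}

\title{Short proofs for a family of semifields in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Bierbrauer, Kyureghyan, Giulietti, Marcugini and Pambianco used projective
polynomials to construct a family of semifields of even order. They found the nuclei,
excluded commutative isotopes, and solved the isotopy problem for the members of dimension
four over the center. We prove these results in full by linear algebra in dimension two.
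Non-commutativity follows from one determinant, and the nuclei from two identities for a
semilinear map. The isotopy classes and the number of autotopisms follow from the fact that
every isotopy preserves the antidiagonal matrices of a certain spread set.
\end{abstract}

\section{Introduction}

A {\bf presemifield} is a finite abelian group with a biadditive product without zero
divisors. One with an identity element is a {\bf semifield}. An {\bf isotopy} between
products $\circ$ and $\circ'$ is a triple of additive bijections such that
$A_1x\circ A_2y=C(x\circ' y)$ for all $x,y.$ It is an {\bf autotopism} if the two products
coincide. The {\bf left, middle} and {\bf right nucleus} of a semifield consist of the
elements $x,$ $y$ and $z,$ respectively, for which $(xy)z=x(yz)$ holds identically in the
other two variables. The {\bf center} consists of the elements which lie in all three nuclei
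and commute with everything. These four sets are fields whose orders are isotopy invariants.
For a presemifield we mean those of an isotopic semifield.

The presemifields $B(2,m,s,l,t)$ were introduced by Bartoli et al.\ \cite{B} as a
counterpart of Bierbrauer's family in odd characteristic \cite{Bier}. The main result of
\cite{B} has four parts: the presemifield property (Theorem 3 there), non-commutativity
(Theorem 7), the nuclei (Theorems 8 and 9), and a census of the isotopy classes and
autotopisms for $s=m/2$ (Theorem 6). The proofs of the last three parts use normal forms
derived from Bluher's enumeration of projective polynomials \cite{Bluher}. Non-commutativity
and the middle nucleus are treated separately according to the parity of $m/\gcd(m,s),$ with
$s=m/2$ as a third case. The census is a case analysis of eight equations in eight unknowns.
We prove all four parts without the enumeration, the parity cases or the system of equations.

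The closest later work is that of K\"olsch \cite{K}. He showed that the family is Knuth
equivalent to a subfamily of Sheekey's twisted cyclic semifields \cite{S}, and our spread set
(\ref{spread}) is essentially a case of his Construction 3.1. Computing nuclei as idealisers
and centralisers of a spread set is the method of Marino and Polverino \cite{MP} and of
\cite{S}. For recent computations of this kind, with a field automorphism of order two, see
\cite[Section 3]{KSZ}. Santonastaso and Zhou \cite{SZ} settled the isotopy problem for the
untwisted cyclic semifields, which correspond to $l=0.$ Our contribution is the proof of
non-commutativity, the proof of the census, and a short computation of the nuclei which is
uniform in the parameters. We know of no earlier proofs of the first two other than those
in \cite{B}.

\subsection{Notation in characteristic $2$}

Let $L=\ef_{2^m}$ with absolute trace $\tr,$ and let $\s=2^s.$ We assume that $m$ does not
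divide $s,$ which excludes only the field case, also set aside in \cite{B}. The automorphism
$e\mapsto e^{\s}$ of $L$ then has order $n>1.$ Its fixed field $K$ has order
$q=2^{\gcd(m,s)}.$

Let $V=L^2.$ We write $x=(a,b),$ $y=(c,d)$ and
$$[x,y]=ad+bc.$$
This form is symmetric and non-degenerate, and it vanishes precisely when $x,y$ are linearly
dependent. All maps of $V$ are additive, their product is composition, and $e\in L$ is
identified with the scalar map $x\mapsto ex.$ We use {\bf Dedekind's lemma} in the following
form: if a sum of semilinear maps belonging to distinct automorphisms of $L$ is zero, then
every summand is zero. (Evaluate at $ex$ and use the linear independence of automorphisms.)

\subsection{The family}

\begin{Definition}[\cite{B}]
\label{familydef}
Call $t=[p_1,p_2,p_3,p_4]\in L^4$ {\bf legitimate} if $p_1\not=0$ and
$p_1Z^{\s+1}+p_2Z^{\s}+p_3Z+p_4$ has no root in $L.$ For such $t$ put
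$$f(x,y)=p_1ac^{\s}+p_2bc^{\s}+p_3ad^{\s}+p_4bd^{\s}.$$
For $l\in L\sm (L^*)^{\s-1}$ let $B(2,m,s,l,t)$ be the group $V$ with the product
$$x\circ y=\bigl(f(x,y)+lf(y,x),\ ad+bc\bigr).$$
\end{Definition}

The condition $p_1\not=0$ is implicit in the definition in \cite{B} (see Corollary 1 there).
It is necessary, as otherwise $(1,0)\circ(1,0)=0.$

\subsection{The structure of the paper}

Section \ref{presemisection} expresses the product by a semilinear map and proves the
presemifield property (Theorem \ref{presemithm}). Section \ref{isotopysection} translates
isotopies and nuclei into the language of spread sets. Non-commutativity is Theorem
\ref{noncommthm} in Section \ref{noncommsection}. The nuclei are found in Section
\ref{nucleisection} (Theorem \ref{nucleithm}), and the census is Theorem \ref{censusthm} in
Section \ref{specialsection}. The proofs of the four theorems use only textbook facts.

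\section{The presemifield property}
\label{presemisection}

Define the $\s$-semilinear map
$$Tx=Px^{\s},\qquad P=\begin{pmatrix}p_2&p_4\\ p_1&p_3\end{pmatrix},$$
where $x$ is read as a column. Then $f(x,y)=[x,Ty],$ so
\begin{equation}
\label{product}
x\circ y=\bigl([x,Ty]+l[Tx,y],\ [x,y]\bigr).
\end{equation}
The form $[x,Tx]=f(x,x)$ is the homogenization of the polynomial in Definition
\ref{familydef}. Thus legitimacy means that $[x,Tx]\not=0$ for all $x\not=0.$ In other words,
$T$ is bijective and has no eigenvector.

\begin{Theorem}
\label{presemithm}
$B(2,m,s,l,t)$ is a presemifield.
\end{Theorem}
\begin{proof}
This is the factorization of \cite{B} in the present notation. Let $x,y\not=0.$ If the
second coordinate of (\ref{product}) vanishes, then $y=ex$ with $e\in L^*.$ The first
coordinate is then $(e^{\s}+le)[x,Tx]\not=0.$
\end{proof}

This argument is valid for $n=1$ as well. The next lemma, like the centraliser found in
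Section \ref{nucleisection}, belongs to the known theory of irreducible semilinear maps
(see \cite{D}). We give direct proofs of both.

\begin{Lemma}
\label{Tlemma}
The $L$-linear map $T^n$ is not a scalar. The maps $T,1,T^{-1}$ are linearly independent
over $L.$
\end{Lemma}
\begin{proof}
Suppose $T^n=k\in L^*.$ As $k$ commutes with $T,$ it lies in $K.$ Choose $e\in L$ of norm
$1/k$ over $K.$ Then $U=eT$ satisfies $U^n=1,$ so $U$ fixes every vector in the image of
$1+U+\dots+U^{n-1}.$ This image is nonzero by Dedekind's lemma. Hence $T$ has an eigenvector,
a contradiction.

For $n>2$ the independence is Dedekind's lemma. For $n=2$ that lemma turns a relation
$\alpha T+\beta+\gamma T^{-1}=0$ into $\beta=0$ and $\alpha T^2=\gamma,$ whence
$\alpha=\gamma=0.$
\end{proof}

\section{Isotopies}
\label{isotopysection}

The material of this section is standard \cite{Knuth,LP,MP}. Fix a non-degenerate symmetric
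$\ef_2$-bilinear form $\langle\ ,\ \rangle$ on $V,$ and let $A^*$ be the adjoint of a map
$A.$ Let $\circ$ be a biadditive product on $V.$ Each additive functional
$\lambda:V\to\ef_2$ determines a map $M_{\lambda}$ by
$$\lambda(x\circ y)=\langle x,M_{\lambda}y\rangle .$$
We call the additive group $\cS$ of all $M_{\lambda}$ the {\bf spread set} of $\circ.$ Since
$M_{\lambda}y=0$ means that $\lambda$ vanishes on $V\circ y,$ the product defines a
presemifield if and only if $M_{\lambda}$ is invertible for all $\lambda\not=0.$ Permuting
the three arguments of the trilinear form $\lambda(x\circ y)$ gives six presemifields. They
and their isotopes are called {\bf Knuth equivalent} to $\circ.$

\begin{Lemma}
\label{dictionary}
Let $\circ,\circ'$ be presemifield products on $V$ with spread sets $\cS,\cS'.$
\begin{enumerate}
\item The isotopies between them correspond bijectively to the pairs $(X,Y)$ of invertible
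maps with $X\cS Y=\cS'.$
\item The orders of the left, right and middle nucleus of $\circ$ are the sizes of
$$\{X: X\cS\subseteq\cS\},\quad \{Y:\cS Y\subseteq\cS\},\quad
\{(X,Y): XM=MY\mbox{ for all }M\in\cS\}.$$
\end{enumerate}
\end{Lemma}
\begin{proof}
For arbitrary maps, the identity $A_1x\circ A_2y=C(x\circ'y)$ says that
$A_1^*M_{\lambda}A_2=M'_{\lambda C}$ for all $\lambda.$ Every endomorphism of the space of
functionals is $\lambda\mapsto\lambda C$ for a unique $C.$ So, given $A_1,A_2,$ a suitable
$C$ exists if and only if $A_1^*\cS A_2\subseteq\cS'.$ It is then unique, and it is onto if
$A_1,A_2$ are. This proves the first part.

It also shows that the three sets count the solutions of the identities
$$A_1x\circ y=C(x\circ y),\quad x\circ A_2y=C(x\circ y),\quad A_1x\circ y=x\circ A_2y.$$
These numbers are unchanged by isotopy. In a semifield, putting $x=1$ and $y=1$ in turn shows
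that the solutions are the multiplications by elements of the left, right and middle nucleus.
\end{proof}

\section{Non-commutativity}
\label{noncommsection}

\begin{Theorem}
\label{noncommthm}
No isotope of $B(2,m,s,l,t)$ is commutative.
\end{Theorem}
\begin{proof}
Suppose $A_1x\circ A_2y$ is symmetric in $x,y,$ with $A_1,A_2$ invertible. As in Ganley's
criterion \cite{Ganley}, put $A=A_1A_2^{-1},$ so that $Ax\circ y=Ay\circ x.$ The second
coordinate gives $[Ax,y]=[x,Ay].$ The right side is $L$-linear in $x,$ hence $A$ is
$L$-linear. The first coordinate gives
$$[Ax,Ty]+l[TAx,y]=[Tx,Ay]+l[x,TAy].$$
The two outer terms are linear in $x$ and the two inner terms are $\s$-semilinear. By
Dedekind's lemma $l[x,TAy]=[Ax,Ty]=[x,ATy].$ Thus $AT=lTA,$ or in matrices $AP=lPA^{\s},$
where $\s$ acts on the entries. Taking determinants,
$$\det A=l^2(\det A)^{\s}.$$
Squaring is a bijection of $L.$ Writing $\det A=e^{-2}$ we obtain $l=e^{\s-1},$ which
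Definition \ref{familydef} forbids.
\end{proof}

\section{The nuclei}
\label{nucleisection}

\begin{Theorem}
\label{nucleithm}
Let $l\not=0.$ The center, the left nucleus and the right nucleus of $B(2,m,s,l,t)$ coincide
and have order $q.$ The middle nucleus has order $q^2.$
\end{Theorem}
\begin{proof}
Use the form $\langle x,y\rangle=\tr[x,y],$ and let $\delta=\det P\not=0.$ From
$[Tx,Ty]=\delta[x,y]^{\s}$ we get
$\tr[Tx,y]=\tr(\delta[x,T^{-1}y]^{\s})=\tr[x,T^{-1}\delta y].$ By (\ref{product}), the
functional $(z_1,z_2)\mapsto\tr(uz_1+rz_2)$ therefore corresponds to the map
\begin{equation}
\label{spread}
M_{u,r}=uT+r+T^{-1}\delta lu\qquad (u,r\in L).
\end{equation}
These maps form the spread set $\cS.$ In particular $L\subseteq\cS.$ For $e\in L$ we have
\begin{equation}
\label{twoidentities}
\begin{split}
M_{u,r}\,e&=M_{ue,re}+u(e^{\s}+e)T,\\
e\,M_{u,r}&=M_{ue,re}+T^{-1}\delta lu(e^{\s}+e).
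\end{split}
\end{equation}
By Lemma \ref{Tlemma} and $l\not=0,$ no nonzero scalar multiple of $T$ or of $T^{-1}$ lies
in $\cS.$ Hence
\begin{equation}
\label{criterion}
M_{u,r}\,e\in\cS\iff e\,M_{u,r}\in\cS\iff u=0\mbox{ or }e\in K.
\end{equation}

Let $X\cS\subseteq\cS.$ Then $Xe\in\cS$ for all $e\in L,$ so $X\in\cS$ and
(\ref{criterion}) gives $X\in L.$ Now $XM_{1,0}\in\cS$ gives $X\in K.$ Conversely
$K\cS\subseteq\cS.$ So the left nucleus has order $q.$ The same argument with the factors
reversed applies to the right nucleus. As $\circ$ is $K$-bilinear, the isotopic semifield
given by $(x\circ z)\cdot(z\circ y)=x\circ y,$ for a fixed $z\not=0,$ is a $K$-algebra. Its
center has at least $q$ elements and so equals both nuclei.

Since $1\in\cS,$ the order of the middle nucleus is that of the centraliser $E$ of $\cS.$ By
(\ref{twoidentities}) the ring generated by $\cS$ contains $T$ as well as $L.$ Thus $E$
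consists of the $L$-linear maps $Y$ which commute with $T.$ The kernel of such a map is
$T$-invariant and hence is $0$ or $V.$ So $E$ is a finite division ring, that is, a field. It
contains $K$ and $T^n\notin K.$ Finally $YP=PY^{\s}$ shows that $Y$ and $Y^{\s}$ are similar,
so the characteristic polynomial of $Y$ has its coefficients in $K.$ Every element of $E$
therefore has degree at most $2$ over $K,$ and $|E|=q^2.$
\end{proof}

\begin{Corollary}
For $l\not=0,$ no commutative semifield is Knuth equivalent to $B(2,m,s,l,t).$
\end{Corollary}
\begin{proof}
Each of the three identities in the proof of Lemma \ref{dictionary} moves a map between two
of the arguments of $\lambda(x\circ y).$ Permuting the arguments permutes the nuclei
accordingly. In a commutative semifield the left and right nucleus agree, so the nucleus of
order $q^2$ must remain in the middle. This leaves only $x\circ y$ and $y\circ x,$ and
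Theorem \ref{noncommthm} excludes both.
\end{proof}

\begin{Remark}
For $l=0$ the spread set is $L+LT,$ which is closed under multiplication by $L$ on both
sides. By Theorem \ref{noncommthm} the semifield is not a field. Hence it is quadratic over
its left and right nucleus, which is the degenerate case of \cite{B}.
\end{Remark}

\section{The special case $s=m/2$}
\label{specialsection}

Now $L=\ef_{q^2}$ and $q=2^s.$ Write $\ov e=e^q,$ $\tau(e)=e+\ov e$ and $N(e)=e\ov e.$ The
$q+1$ elements of norm $1$ are the quotients $u/\ov u.$ As $q$ is even, $L^*$ is the direct
product of this group and $K^*.$

\begin{Definition}[\cite{B}]
For $w\in L$ let $B_q(w)$ be the group $V$ with the product
$$x\star y=(ac+b\ov d+w\ov bd,\ \ov ad+bc),$$
which has the identity $(1,0).$ We call $w$ {\bf admissible} if $w\notin K$ and
$\tr_{K|\ef_2}(1/\tau(w))=0.$
\end{Definition}

By the trace criterion for quadratic equations, $w$ is admissible if and only if
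$Z^2+\tau(w)Z+1$ has two distinct roots in $K,$ that is, $\tau(w)=l+1/l$ for some
$l\in K\sm\{0,1\}.$

\begin{Proposition}
\label{normalform}
Up to isotopy, the $B(2,2s,s,l,t)$ with $l\not=0$ are precisely the $B_q(w)$ with $w$
admissible. In particular the latter are semifields with middle nucleus of order $q^2.$
\end{Proposition}
\begin{proof}
The map $T^2$ lies in $E\sm K,$ so its characteristic polynomial is irreducible over $K.$ It
therefore has an eigenvector $z\in V$ with eigenvalue $p\in L\sm K.$ In the basis $z,Tz$ we
have $T(c,d)=(p\ov d,\ov c),$ and a change of basis multiplies $[\ ,\ ]$ by a constant. So we
may take $t=[1,0,0,p].$ Replacing $x$ by $ex$ and dividing (\ref{product}) by $e$ turns $l$
into $le^{q-1},$ so we may take $l\in K\sm\{0,1\}.$ Conversely all such $p$ and $l$ satisfy
Definition \ref{familydef}.

The first coordinate of the product is now $g=a\ov c+l\ov ac+pb\ov d+lp\ov bd.$ As
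$N(l)\not=1,$ it is an isotopy to replace it by
$$\frac{\ov g+lg}{l\tau(p)}=k^2\,\ov ac+b\ov d+w\ov bd,\qquad
k^2=\frac{1+l^2}{l\tau(p)},\quad w=\frac{\ov p+l^2p}{l\tau(p)}.$$
Here $k\in K^*.$ Substituting $\ov a/k$ for $a$ and $c/k$ for $c,$ and multiplying the second
coordinate by $k,$ we obtain $B_q(w).$ Moreover $\tau(w)=l+1/l,$ and every $w$ with this
trace is obtained, from $p=w+1/l.$
\end{proof}

\begin{Theorem}
\label{censusthm}
Let $v,w$ be admissible. Then $B_q(v)$ and $B_q(w)$ are isotopic if and only if $\phi(v)=w$
for some automorphism $\phi$ of $L.$ The semifield $B_q(w)$ has exactly $2\iota(q^2-1)^2$
autotopisms, where $\iota$ is the number of automorphisms of $L$ fixing $w.$
\end{Theorem}

For the proof we pass to the isotope of $\star$ obtained by substituting $\ov d$ for $d,$ and
use the form $\langle x,y\rangle=\tr(ac+bd).$ Since
$$\tr\bigl(u(ac+bd+w\ov{bd})+r(\ov{ad}+bc)\bigr)
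=\tr\bigl(uac+\ov rad+rbc+(u+\ov{wu})bd\bigr),$$
the spread set $\cS_w$ consists of the matrices
$$M(u,r)=\begin{pmatrix}u&\ov r\\ r&u+\ov{wu}\end{pmatrix}\qquad(u,r\in L),$$
and
\begin{equation}
\label{det}
\det M(u,r)=u^2+\ov wN(u)+N(r).
\end{equation}
Spread sets of this shape go back to \cite{HMO} and are studied in \cite{CPT}. The group
$D=\{M(0,r):r\in L\}$ of antidiagonal matrices in $\cS_w$ does not depend on $w.$ The key
point is that the determinant detects it.

\begin{Lemma}
\label{Dlemma}
If $w$ is admissible, then $N(w)\not=1$ and $D=\{M\in\cS_w:\det M\in K\}.$ If $w$ is not
admissible, then $B_q(w)$ has zero divisors.
\end{Lemma}
\begin{proof}
The roots $\zeta,1/\zeta\in L$ of $Z^2+\tau(w)Z+1$ either lie in $K\sm\{0,1\}$ or have norm
$1,$ and not both. So $w$ is admissible if and only if no element of norm $1$ has trace
$\tau(w).$ In that case $N(w)\not=1.$ For $u\not=0,$ division of (\ref{det}) by $N(u)$ shows
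that $\det M(u,r)\in K$ if and only if $\tau(u/\ov u)=\tau(w).$ For admissible $w$ this never
happens. Otherwise it happens for some $u,$ and a suitable choice of $N(r)$ makes the
determinant zero.
\end{proof}

\begin{Proposition}
\label{linearcount}
Let $v,w$ be admissible. The number of pairs $X,Y\in GL(2,L)$ with $X\cS_vY=\cS_w$ is
$2(q^2-1)^2$ if $v=w,$ and $0$ otherwise.
\end{Proposition}
\begin{proof}
We first show that any such pair satisfies $XDY=D.$ Let $\epsilon=\det(XY).$ By Lemma
\ref{Dlemma},
$$W:=XDY=\{M\in\cS_w:\det M\in\epsilon K\},$$
an additive group of order $q^2.$ Suppose $\epsilon\notin K,$ so that $W\cap D=0.$ Choose
$\zeta\not=1$ of norm $1.$ If $M(u,r)\in W,$ then $M(u,\zeta r)\in W$ by (\ref{det}). Their
sum lies in $W\cap D,$ so $r=0.$ Hence $W$ consists of all $q^2$ matrices $M(u,0).$ But then
the $q+1$ distinct values of $\det M(u,0)/N(u)=u/\ov u+\ov w$ all lie in $\epsilon K,$ which
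has only $q$ elements. Therefore $\epsilon\in K$ and $W=D.$

It follows that $M\mapsto XMY$ preserves the $L$-span of $D,$ the space of all antidiagonal
matrices. The matrices of rank one in this space are the multiples of the matrix units
$E_{12}$ and $E_{21}.$ So the lines $LE_{12}$ and $LE_{21}$ are fixed or interchanged.
Comparing row and column spaces, $X$ and $Y$ are both diagonal or both antidiagonal.

The two kinds of solutions are equally numerous. Indeed, choose $\kappa\in K^*$ with
$\kappa^2=1+N(w)$ and put $J=\left(\begin{smallmatrix}0&1\\ \kappa&0\end{smallmatrix}\right).$
For $u'=u+\ov{wu}$ we have $u'+\ov{wu'}=\kappa^2u,$ so that in $\cS_w$
$$JM(u,r)J^{\top}=\begin{pmatrix}u'&\kappa r\\ \kappa\ov r&\kappa^2u\end{pmatrix}
=M(u',\kappa\ov r).$$
Thus $(X,Y)\mapsto(JX,YJ^{\top})$ permutes the solutions and interchanges the two kinds.

A diagonal pair multiplies the entries in positions $11,12,21,22$ by nonzero constants
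$\alpha,\beta,\gamma,\alpha'$ with $\alpha\alpha'=\beta\gamma.$ Each such quadruple comes
from exactly $q^2-1$ pairs. It maps $\cS_v$ onto $\cS_w$ if and only if
$\beta\ov r=\ov{\gamma r}$ and $\alpha'(u+\ov{vu})=\alpha u+\ov{w\alpha u}$ for all $u,r,$
that is,
$$\beta=\ov{\gamma},\qquad \alpha'=\alpha,\qquad \alpha\ov v=\ov{\alpha}\,\ov w.$$
These equations give $\alpha^2=N(\gamma)\in K,$ hence $\alpha\in K$ and $v=w.$ If $v=w,$ then
each $\gamma\in L^*$ gives exactly one quadruple. So there are $(q^2-1)^2$ diagonal pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{censusthm}]
By Lemma \ref{dictionary} we have to count the pairs of additive bijections with
$X\cS_vY=\cS_w.$ The reduction to linear pairs is the usual one (compare
\cite[Theorem 7]{LP}). As the middle nucleus has order $q^2,$ the only pairs $(X',Y')$ with
$X'M=MY'$ for all $M\in\cS_w$ are the scalar pairs $(e,e).$ For every $e\in L$ the pair
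$(XeX^{-1},Y^{-1}eY)$ has this property. Hence $XeX^{-1}=Y^{-1}eY=\phi(e)$ for an
automorphism $\phi$ of $L.$

Letting $\phi$ act on the coordinates of $V,$ we can write uniquely $X=X_0\phi$ and
$Y=\phi^{-1}Y_0$ with $X_0,Y_0\in GL(2,L).$ The condition becomes
$X_0\cS_{\phi(v)}Y_0=\cS_w,$ and $\phi(v)$ is admissible. By Proposition \ref{linearcount},
each $\phi$ with $\phi(v)=w$ contributes $2(q^2-1)^2$ isotopies, and the other automorphisms
contribute none.
\end{proof}

\begin{Remark}
For $q=4$ admissibility means $\tau(w)=1,$ so the admissible elements are the four conjugate
roots of $Z^4+Z+1.$ The semifields $B_4(w)$ of order $256$ therefore form a single isotopy
class, with $450$ autotopisms. The arXiv version of \cite{B} reports three classes, counting
all Galois orbits on $\ef_{16}\sm\ef_4.$ By Lemma \ref{Dlemma} the other two orbits give
algebras with zero divisors.
\end{Remark}

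\subsection*{Comparison}

In \cite{B} the census is combined with a theorem of Cardinali, Polverino and Trombetti
\cite{CPT}, which we neither reprove nor use above. In the form quoted in \cite{B}, it
concerns semifields of even order $q^4$ with left nucleus of order $q^2$ and center of order
$q.$ Up to isotopy, each of them is a generalized twisted field, a Hughes--Kleinfeld
semifield, or has a product $(ac+hbd+wb\ov d,\ ad+b\ov c)$ with $h,w\in L^*.$

The link with $B_q(w)$ can be read off from our matrices. Scaling $b$ and $d$ by a common
factor, we may take $h=1.$ Right multiplication by $(c,d)$ then acts on rows by
$\left(\begin{smallmatrix}c&d\\ d+w\ov d&\ov c\end{smallmatrix}\right),$ and interchanging
the columns gives the elements of $\cS_{\ov w}.$ So a semifield of the third kind is Knuth
equivalent to $B_q(\ov w),$ and $\ov w$ is admissible by Lemma \ref{Dlemma}.

\section{Conclusion}

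The presemifield property, non-commutativity and the nuclei depend on the projective
polynomial only through the fact that $T$ has no eigenvector. A normal form is needed only
for $s=m/2,$ where an eigenvector of $T^2$ provides it. In that case the determinant singles
out the antidiagonal matrices of the spread set, and the census reduces to a count of
diagonal matrices.

\end{document}
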